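# A short proof that elliptic stable envelopes exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Aganagic and Okounkov that elliptic stable envelopes exist for Nakajima quiver varieties. Twisted elliptic cohomology with supports in a full attracting set is a sheaf on a family of elliptic curves $E$. We show that, away from an explicit divisor, it splits canonically into contributions of the fixed components. The stable envelope is the inclusion of the top summand. The splitting is found by lifting a section over the affine curve $E\setminus\{1\}$ and subtracting its pole at $1$.

## 1. Introduction

The main theorem of Aganagic and Okounkov [AO, §4.2, Theorem 3] states that elliptic stable envelopes exist for Nakajima quiver varieties. It is the elliptic version of a theorem of Maulik and Okounkov [MO]. I know of two earlier proofs.

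The original proof starts from explicit formulas for hypertoric varieties and passes to subtori using a triangle lemma and a duality theorem. It then reaches quiver varieties by abelianization, following Shenfeld [Sh], using generation by tautological classes.

The simplest earlier proof I know is Okounkov's inductive construction [O1]. It extends the attracting correspondence in $X\times X^A$ across one attracting manifold at a time. The obstructions lie in derived direct images along a fibration in abelian varieties. They are controlled by the vanishing theorem for $\operatorname{Pic}^0$ and by semicontinuity.

**What is new.** We deduce the theorem from a direct sum decomposition of elliptic cohomology *with supports* (Proposition 4). Compared with [O1], this removes four ingredients.

1. *Cohomology of abelian varieties* [O1, §2.3]. Whatever the rank of $A$, we work along one elliptic curve and cancel a pole at one point of it, using explicit Weierstrass functions. No higher direct images or semicontinuity are needed.
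2. *The preliminary proof that the Gysin sequences are short exact* [O1, §2.5]. Our connecting maps vanish because there are no nonzero maps between the sheaves in question. The existence proof uses no Euler classes.
3. *The support condition as a separate issue.* The induction in [O1] runs over whole attracting manifolds, while the required support is a finer, singular set. Ours runs inside that set, so the condition holds by construction.
4. *Correspondences*, together with the duality and the degrees of line bundles used to set them up [O1, §§2.1–2.2]. We construct the map required in [AO] directly.

**What is borrowed.** Like [O1], the proof is an induction over attracting sets. The observation that a polarization makes the graded pieces have degree zero, while the Kähler parameters tell them apart, comes from the uniqueness proof in [AO, §3.5]. Projection along a single cocharacter is used for nonabelian envelopes in [O2, Lemma 2.1]. Building a quasi-periodic function from its principal parts goes back to Hermite.

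No result of [AO], [O1] or [O2] is used. We prove the full statement of [AO], for every subtorus, chamber and polarization, with fixed loci of any dimension. We do not reprove the extensions in [O1] to other base schemes and line bundles, or its sharper bound on the polar locus.

## 2. Definitions and statement

### Attracting sets

Let $T$ be a complex torus, let $V,W$ be finite-dimensional $T$-modules, and let
$$X\subset \mathbb P(V)\times W$$
be a smooth closed invariant subvariety. Every Nakajima variety has this form, since it is a GIT quotient, projective over an affine variety.

Fix a character $\hbar$ of $T$, a subtorus $A\subset\ker\hbar$, and a chamber $\mathfrak C$ for the $A$-weights normal to $X^A$. We assume $A\neq1$, since otherwise the stable envelope is the identity. Fix a *polarization*, that is, a class $T^{1/2}\in K_T(X)$ with
$$TX=T^{1/2}+\hbar^{-1}(T^{1/2})^\vee .$$

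For $K\subset X^A$, let $\operatorname{Attr}K$ be the set of $x$ such that $\lim_{s\to0}\sigma(s)x$ exists and lies in $K$. Here $\sigma$ is a cocharacter in $\mathfrak C$; the choice does not matter [MO, §3.2].

The letter $F$ always denotes a component of $X^A$. By [BB], $\operatorname{Attr}F$ is smooth and locally closed, and the limit map $\pi:\operatorname{Attr}F\to F$ is an affine bundle. Write $j$ for the inclusion of $\operatorname{Attr}F$. The *full attracting set* $\operatorname{Attr}^fF$ is the smallest closed set $Z\supset F$ with $\operatorname{Attr}(Z\cap X^A)\subset Z$.

A class on $F$ has attracting, fixed and repelling parts, marked by the subscripts $>0$, $0$ and $<0$. Put $\operatorname{ind}_F=(T^{1/2}|_F)_{>0}$. The normal bundle of $\operatorname{Attr}F$ restricts on $F$ to
$$N_F=(TX|_F)_{<0}=T^{1/2}_{<0}+\hbar^{-1}\operatorname{ind}_F^\vee. \tag{1}$$

### Elliptic cohomology

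Let $E=\mathbb C^\times/q^{\mathbb Z}$ with $0<|q|<1$, written multiplicatively. Let $L_1,\dots,L_r$ be equivariant line bundles that generate a subgroup of $\operatorname{Pic}_T(X)$ containing $\mathcal O(1)$. In [AO] they are a basis of $\operatorname{Pic}_T(X)$. Put
$$G=T\times(\mathbb C^\times)^r,\qquad B=\operatorname{cochar}(G)\otimes E,\qquad E_A=\operatorname{cochar}(A)\otimes E\subset B.$$
The second factor of $G$ acts trivially on $X$, and its coordinates $z_i$ are the Kähler parameters. A character of $G$ gives a morphism $B\to E$, denoted by the same letter.

Equivariant elliptic cohomology assigns a $\mathbb Z/2$-graded coherent sheaf $\mathcal E(U,U')$ on $B$ to a smooth $G$-variety $U$ and an invariant open subset $U'$. By GAGA we regard these sheaves as algebraic. They are modules over $\mathcal E^0(U)$. The scheme $\operatorname{Ell}(U)=\operatorname{Spec}\mathcal E^0(U)$ is finite over $B$, and we identify sheaves on it with their direct images on $B$.

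The Chern roots of an equivariant bundle $\xi$ of rank $n$ give a map $\operatorname{Ell}(U)\to S^nE$. The line bundle $\Theta(\xi)$ is the pullback of the line bundle of the divisor "some root equals $1$". This extends to a homomorphism $\Theta:K_G(U)\to\operatorname{Pic}\operatorname{Ell}(U)$, and $\Theta(\xi^\vee)\cong\Theta(\xi)$.

We use the following standard properties [Gr, GKV, Ga]. On stalks they reduce to the same properties of ordinary equivariant cohomology.

- **(E1)** Homotopy invariance, excision, and the long exact sequence of a triple, compatibly with the module structures.
- **(E2)** The Thom isomorphism. If $j:P\to U$ is a closed embedding of smooth varieties with normal bundle $N$, and $Y\subset P$ is closed and invariant, then
$$\mathcal E(P,P\setminus Y)\otimes\Theta(-N)\cong\mathcal E(U,U\setminus Y).$$
For $Y=P$, its composite with the map to $\mathcal E(U)$ is the pushforward $j_*$.
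- **(E3)** If a factor $\mathbb C^\times$ of $G$ acts trivially on $U$, then $\mathcal E(U,U')$, with its products, is pulled back from the theory for $G/\mathbb C^\times$. So is $\Theta(\xi)$ if that factor also acts trivially on $\xi$.

For line bundles or characters $u,v$, let $\mathcal P(u,v)=\Theta(uv-u-v)$. This is the pullback of the Poincaré bundle on $E\times E$. It is multiplicative in each argument, and
$$\Theta(u\xi-\xi)\cong\mathcal P(u,\det\xi)\otimes\Theta(u)^{\operatorname{rk}\xi}. \tag{2}$$
To see this, put
$$\theta(x)=\prod_{k\ge0}(1-q^kx)(1-q^{k+1}/x),\qquad \psi(u,x)=\frac{\theta(ux)}{\theta(u)\theta(x)}.$$
Since $\theta(qx)=-x^{-1}\theta(x)$, the ratio $\prod_i\psi(u,x_i)\big/\psi(u,\prod_ix_i)$ is $q$-periodic in every variable. It is therefore a rational function on $E\times S^nE$. Its divisor gives (2), and the case $n=2$ gives multiplicativity.

### The theorem

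The target and source of the stable envelope are
$$\mathcal S=\Theta(T^{1/2})\otimes\mathcal U,\qquad \mathcal S_F=\mathcal S|_F\otimes\Theta(-N_F),\qquad\text{where }\ \mathcal U=\bigotimes_i\mathcal P(z_i,L_i).$$
By (1) and (2),
$$\mathcal S_F\cong\Theta(T^{1/2}_0)\otimes\Theta(\hbar)^{-\operatorname{rk}\operatorname{ind}_F}\otimes\mathcal P(\hbar^{-1},\det\operatorname{ind}_F)\otimes\mathcal U|_F. \tag{3}$$
The last two factors form the shifted universal bundle $\mathcal U'$ of [AO]. Thus these are exactly the source and target in [AO, §3.3].

**Theorem.** *There is a divisor $\Delta\subset B$, pulled back from $B/E_A$, and for every $F$ a map of $\mathcal O_B$-modules*
$$\operatorname{Stab}_F:\mathcal S_F\longrightarrow\mathcal S(\infty\Delta)$$
*with the following properties, where $Z=\operatorname{Attr}^fF$.*

- $(\star)$ *Its restriction to $X\setminus Z$ is zero.*
- $(\star\star)$ *The set $Z\setminus\operatorname{Attr}F$ is closed, and on its complement $\operatorname{Stab}_F=(-1)^{\operatorname{rk}\operatorname{ind}_F}j_*\pi^*$.*

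Here $(\infty\Delta)$ allows poles of finite order along $\Delta$. In [AO], the formula in $(\star\star)$ is required only outside the attracting manifolds of the other components that meet $Z$. These cover $Z\setminus\operatorname{Attr}F$, so our condition implies theirs. Hence $\bigoplus_F\operatorname{Stab}_F$ is an elliptic stable envelope in the sense of [AO].

## 3. Proof

Choose a primitive cocharacter $\sigma\in\mathfrak C$, generic enough that $X^\sigma=X^A$. Choose a character $a$ of $G$ with $a\circ\sigma=\mathrm{id}$. Then $G=G'\times\mathbb C^\times$ with $G'=G/\sigma(\mathbb C^\times)$. Accordingly $B=B'\times E$, with projections
$$p:B\to B',\qquad a:B\to E.$$
For a line bundle $L$, let $\operatorname{wt}_FL\in\mathbb Z$ be the $\sigma$-weight of $L|_F$.

### Step 1. The filtration

Define the *height* $h(F)=\operatorname{wt}_F\mathcal O(1)$, and put
$$X_n=\bigcup_{h(F)\le n}\operatorname{Attr}F.$$

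**Lemma 1.** *The set $X_n$ is closed. Each $\operatorname{Attr}F$ with $h(F)=n$ is open and closed in $X_n\setminus X_{n-1}$.*

*Proof.* Grade $V$ and $W$ by $\sigma$-weights. A point $([v],w)$ has a limit exactly when $w\in W_{\ge0}$. The limit is $([v_k],w_0)$, where $v_k$ is the lowest nonzero component of $v$, and its height is $-k$. Hence
$$X_n=X\cap\big(\mathbb P(V_{\ge-n})\times W_{\ge0}\big),$$
which is closed. On $X_n\setminus X_{n-1}$ the limit map $([v],w)\mapsto([v_{-n}],w_0)$ is continuous, which gives the second claim. ∎

### Step 2. The graded pieces

For a locally closed invariant set $Y\subset X$, define twisted cohomology with supports in $Y$ by
$$\mathcal H(Y)=\mathcal E(U,U\setminus Y)\otimes_{\mathcal E^0(X)}\mathcal S .$$
Here $U$ is any invariant open set containing $Y$ as a closed subset; by excision the choice is immaterial. In particular $\mathcal H^0(X)=\mathcal S$. Since $\mathcal S$ is invertible, (E1) gives an exact sequence
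$$\cdots\to\mathcal H(Y')\to\mathcal H(Y)\to\mathcal H(Y\setminus Y')\xrightarrow{\ \delta\ }\mathcal H(Y')\to\cdots \tag{4}$$
for every closed invariant $Y'\subset Y$. The map $\delta$ changes parity.

Let $c$ be a character of $G'$. Say that a sheaf has **type $c$** if it is isomorphic to $p^*M\otimes\mathcal P(c,a)$ with $M$ coherent. For a graded sheaf we require this in each parity. Put
$$c_F=\hbar^{-\operatorname{wt}_F\det\operatorname{ind}_F}\prod_i z_i^{\operatorname{wt}_FL_i}.$$

**Lemma 2.** *Let $K\subset F$ be closed and invariant. Then*
$$\mathcal H(\operatorname{Attr}K)\cong\mathcal E(F,F\setminus K)\otimes\mathcal S_F,$$
*and this sheaf has type $c_F$.*

*Proof.* Apply (E2) to $\operatorname{Attr}F$. Then use $\sigma(s)$, $0\le s\le1$, to retract the pair $(\operatorname{Attr}F,\operatorname{Attr}(F\setminus K))$ onto $(F,F\setminus K)$. This gives the isomorphism.

By (E3), the sheaf $\mathcal E(F,F\setminus K)$ and the first two factors in (3) are pulled back along $p$. Each remaining factor is $\mathcal P(u,L)$, with $u$ a character of $G'$ and $L$ a line bundle on $F$. Write $L=L'a^k$, where $k=\operatorname{wt}_FL$. Then
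$$\mathcal P(u,L)\cong\mathcal P(u,L')\otimes\mathcal P(u^k,a),$$
and $\mathcal P(u,L')$ is pulled back along $p$. The product of the characters $u^k$ is $c_F$. ∎

If $h(F)\ne h(F')$, then some $L_i$ has different weights on $F$ and $F'$. So $c_F/c_{F'}$ is a nontrivial character of $G$. It is trivial on $A$, because $\hbar$ and the $z_i$ are. Therefore
$$\Delta=\bigcup_{h(F)\neq h(F')}\{c_F=c_{F'}\}\subset B$$
is a divisor pulled back from $B/E_A$.

### Step 3. Subtracting a pole

**Lemma 3.** *Let $D\subset B'$ be a Zariski open set on which the maps $c,c':B'\to E$ never agree. Let $\mathcal Q$ and $\mathcal N$ be sheaves on $D\times E$ of types $c$ and $c'$. Then $\operatorname{Hom}(\mathcal Q,\mathcal N)=0$, and every extension*
$$0\to\mathcal N\to\mathcal G\to\mathcal Q\to0$$
*splits uniquely.*

*Proof.* Unique splittings glue, so we may assume that $D=\operatorname{Spec}R$ is affine. Put $I=D\times\{1\}$. Its complement $U=D\times(E\setminus\{1\})$ is affine. After tensoring with $\mathcal P(c,a)^{-1}$ we may assume
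$$\mathcal Q=p^*M,\qquad\mathcal N=p^*M'\otimes\mathcal L,\qquad\mathcal L=\mathcal O(\Gamma-I),$$
where $M,M'$ are $R$-modules and $\Gamma\subset U$ is the graph of $c/c'$. A local equation of $I$ is a non-zero-divisor on $\mathcal Q$ and $\mathcal N$, and hence on $\mathcal G$.

We claim that taking principal parts along $I$ is a bijection
$$H^0(U,\mathcal N)\ \xrightarrow{\ \sim\ }\ H^0\big(\mathcal N(\infty I)/\mathcal N\big). \tag{5}$$
Both sides are computed on affine open sets, so this map is obtained from the same map for $\mathcal L$ by applying $M'\otimes_R-$. It suffices to treat $\mathcal L$.

For injectivity, note that $\mathcal L$ is nontrivial of degree zero on every fibre of $p$. So it has no nonzero regular section.

For surjectivity, write $E$ in Weierstrass form $y^2=f(x)$, and let $x_0,y_0\in R$ be the coordinates of $\Gamma$. Put
$$\lambda=\frac{y+y_0}{x-x_0}.$$
Both $(x-x_0)\lambda$ and $(y-y_0)\lambda$ are polynomials in $x,y$. So on $U$ the function $\lambda$ has at most a simple pole along $\Gamma$, and
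$$1,\quad\lambda,\quad x,\quad x\lambda,\quad x^2,\quad x^2\lambda,\quad\dots$$
are sections of $\mathcal L$ over $U$. Along $I$ these functions have poles of orders $0,1,2,\dots$, with nonzero constant leading coefficients. As sections of $\mathcal L$, their pole orders are therefore $1,2,3,\dots$. Hence every principal part is an $R$-linear combination of theirs. This proves (5).

By (5), $\mathcal N$ has no nonzero global section. Since $\mathcal Q$ is generated by global sections, $\operatorname{Hom}(\mathcal Q,\mathcal N)=0$.

Now take $m\in M$. Since $U$ is affine, $m$ lifts to a section $s$ of $\mathcal G$ over $U$. Near each point of $I$, the section $s$ differs from a regular local lift of $m$ by a section of $\mathcal N(\infty I)$. The principal part of this difference does not depend on the local lift, so by (5) it is the principal part of some $\nu\in H^0(U,\mathcal N)$. Then $s-\nu$ is a lift of $m$ that is regular on all of $D\times E$.

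This regular lift is unique, because $\mathcal N$ has no nonzero global section. It therefore depends $R$-linearly on $m$ and defines the unique splitting $p^*M\to\mathcal G$. ∎

### Step 4. The decomposition

**Proposition 4.** *Let $Z\subset X$ be closed and invariant, with $Z=\operatorname{Attr}(Z\cap X^A)$. Put $Z_n=Z\cap X_n$. Over $B\setminus\Delta$, each sequence*
$$0\to\mathcal H(Z_{n-1})\to\mathcal H(Z_n)\to\bigoplus_{h(F)=n}\mathcal H\big(\operatorname{Attr}(Z\cap F)\big)\to0$$
*is exact and splits uniquely. In particular, over $B\setminus\Delta$ there is a canonical isomorphism*
$$\mathcal H(Z)\cong\bigoplus_F\mathcal H\big(\operatorname{Attr}(Z\cap F)\big).$$

*Proof.* By Lemma 1, the right-hand term of the sequence is $\mathcal H(Z_n\setminus Z_{n-1})$. By Lemma 2, its summands have types $c_F$ with $h(F)=n$. By induction, starting from the empty set, $\mathcal H(Z_{n-1})$ is a direct sum of sheaves of types $c_{F'}$ with $h(F')<n$. Apply Lemma 3 to each pair of summands. It shows that the connecting map $\delta$ in (4) is zero, and that the resulting short exact sequence splits uniquely. ∎

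*Proof of the Theorem.* Let $Z=\operatorname{Attr}^fF$ and $n=h(F)$. By Lemma 1, the set $\operatorname{Attr}F\cup X_{n-1}$ is closed. It is also closed under taking attracting sets, so it contains $Z$. Thus $Z=Z_n$, and $Z\setminus\operatorname{Attr}F=Z_{n-1}$ is closed.

By minimality, $Z$ is $T$-invariant. Being closed, it contains the limit of each of its points, so $Z=\operatorname{Attr}(Z\cap X^A)$.

Proposition 4 now gives a section $s$ of the restriction map $\mathcal H^0(Z)\to\mathcal H^0(\operatorname{Attr}F)$ over $B\setminus\Delta$. Define $\operatorname{Stab}_F$ to be $(-1)^{\operatorname{rk}\operatorname{ind}_F}$ times the composite
$$\mathcal S_F\ \cong\ \mathcal H^0(\operatorname{Attr}F)\ \xrightarrow{\ s\ }\ \mathcal H^0(Z)\ \longrightarrow\ \mathcal H^0(X)=\mathcal S .$$
This is an algebraic map over $B\setminus\Delta$, so it has poles of finite order along $\Delta$.

It factors through $\mathcal H^0(Z)$, so it vanishes on $X\setminus Z$ by (4). This is $(\star)$.

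Restricting to $X\setminus Z_{n-1}$ turns $s$ into the identity. What remains of the composite is the isomorphism of Lemma 2 followed by forgetting supports, which is $j_*\pi^*$ by (E2). This is $(\star\star)$. ∎

## 4. Complements

**Uniqueness.** Uniqueness is a separate theorem in [AO, §3.5] and was not used above. It also follows from Proposition 4.

Two stable envelopes of $F$ are both regular over $D\times E$ for some dense open $D\subset B'$, which we choose so that $D\times E$ misses $\Delta$. They agree on $X\setminus X_{n-1}$, where $n=h(F)$. So their difference takes values in the image of $\mathcal H(X_{n-1})\to\mathcal H(X)$. By Lemma 3 and Proposition 4, there is no nonzero map $\mathcal S_F\to\mathcal H(X_{n-1})$. It therefore suffices to show that $\mathcal H(X_{n-1})\to\mathcal H(X)$ is injective.

Put $X_\infty=\operatorname{Attr}X^A$. By Proposition 4, $\mathcal H(X_{n-1})$ embeds in $\mathcal H(X_\infty)$. The latter sheaf is locally pulled back from $D$, so it has no nonzero subsheaf whose support is finite over $D$.

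By (4), the kernel of $\mathcal H(X_\infty)\to\mathcal H(X)$ is a quotient of $\mathcal H(X\setminus X_\infty)$. The set $X\setminus X_\infty$ has no $\sigma$-fixed points, so each of its finitely many stabilizers lies in the kernel of a character $w$ with $w\circ\sigma\ne1$. By equivariant localization, its elliptic cohomology is supported on the corresponding divisors $\{w=1\}$. These are finite over $B'$, so the kernel is zero. ∎

**A check.** Take $X=T^*\mathbb P^1$ with the conventions of [AO, §3.4]. Then $\mathcal O(1)|_{F_k}=a_k^{-1}$, $\operatorname{ind}_{F_1}=a_2/a_1$ and $\operatorname{ind}_{F_2}=0$. For $\sigma(s)=(1,s)$ we get $c_{F_1}/c_{F_2}=z/\hbar$, so $\Delta=\{z=\hbar\}$. This is the pole of the explicit formula for $\operatorname{Stab}(F_1)$ given there.
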